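# Square-summable variation and absolutely continuous spectrum: a proof by Cauchy's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lukic's theorem on the absolutely continuous spectrum of measures on the unit circle whose Verblunsky coefficients have square-summable $p$-step variation. On a small arc, $\log|\varphi_{Np}|$ equals the real part of an explicit holomorphic sum, up to a bounded error. A contraction inequality bounds this sum inside the disc, and Cauchy's theorem moves its weighted integral from the arc to the chord.

## 1. The theorem

Let $\mathbb D$ be the open unit disc, $\mathbb T$ the unit circle, and $\sigma$ normalized Lebesgue measure on $\mathbb T$. Let $d\mu=w\,d\sigma+d\mu_{\rm s}$ be the Lebesgue decomposition of a probability measure on $\mathbb T$ with infinite support. Its orthonormal polynomials $\varphi_n$ and their reversals $\varphi_n^*(z)=z^n\overline{\varphi_n(1/\bar z)}$ satisfy

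$$
\begin{pmatrix}\varphi_{n+1}\\ \varphi_{n+1}^*\end{pmatrix}
=A(\alpha_n,z)\begin{pmatrix}\varphi_{n}\\ \varphi_{n}^*\end{pmatrix},
\qquad
A(\alpha,z)=\frac1{\sqrt{1-|\alpha|^2}}\begin{pmatrix}z&-\bar\alpha\\-\alpha z&1\end{pmatrix},
$$

where $\alpha_n\in\mathbb D$ are the Verblunsky coefficients. We assume throughout that, for some $p\in\mathbb N$,

$$
\sup_n|\alpha_n|<1,\qquad \sum_{n=0}^\infty|\alpha_{n+p}-\alpha_n|^2<\infty. \tag{1}
$$

For $\beta=(\beta_0,\dots,\beta_{p-1})\in\mathbb D^p$, put

$$
\Phi(\beta,z)=A(\beta_{p-1},z)\cdots A(\beta_0,z).
$$

A *right limit* of $(\alpha_n)$ is a two-sided sequence of the form $\beta_n=\lim_j\alpha_{n+n_j}$ with $n_j\to\infty$. By (1), every right limit is $p$-periodic. Its *discriminant* is $\Delta(z)=z^{-p/2}\operatorname{tr}\Phi((\beta_0,\dots,\beta_{p-1}),z)$. For $z\in\mathbb T$, let $L(z)$ be the supremum of $|\Delta(z)|$ over all right limits.

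Write $\Sigma_{\rm ac}=\{w>0\}$. The *essential closure* $\overline E^{\,\rm ess}$ of $E\subset\mathbb T$ consists of the points all of whose neighbourhoods meet $E$ in positive measure.

**Theorem** (Lukic [10, Theorem 1.4]). *Assume (1). If $I\subset\mathbb T$ is a closed arc with $\max_I L<2$, then*

$$
\int_I\log w\,d\sigma>-\infty. \tag{2}
$$

*Moreover, up to Lebesgue null sets,*

$$
\{L<2\}\subset\Sigma_{\rm ac}\subset\{L\le2\}, \tag{3}
$$

*and*

$$
\overline{\{L<2\}}\subset\operatorname{supp}(w\,d\sigma)\subset\overline{\{L\le 2\}}^{\,\rm ess}. \tag{4}
$$

This is the main result of [10]. The other results there, for $p=1$, for $p=2$, and for convergence to an isospectral torus, are deduced from it by computing $L$.

### Previous work

Golinskii and Nevai [3] treated summable variation. For square-summable variation, Denisov [1] proved Last's conjecture on discrete Schrödinger operators with decaying potentials. Kaluzhny and Shamis [4] extended this to asymptotically periodic Jacobi matrices. Lukic [10] passed to the unit circle and removed the convergence assumption. Last and Lukic [8] proved the Jacobi analogue of the theorem and showed that, in that setting, neither inclusion in (3) can be improved in general.

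For general $p$, the proofs in [1, 4, 8, 10] all follow Denisov's method, and I know of no simpler one in the literature. In [10], the proof of (2) requires:

1. uniform estimates on discriminants, eigenvalues and diagonalizing matrices, drawn from periodic spectral theory;
2. eventually periodic approximants, with a Weyl-solution formula for their densities;
3. coefficient stripping, to make the variation small;
4. Denisov's asymptotic theorem for products of matrices [1, Theorem 2.1];
5. an adaptation of his estimate for products of diagonal entries [1, Theorem 2.2];
6. a harmonic-measure lemma going back to Killip [5].

Semicontinuity of entropy then gives (2). The upper inclusion in (3) is quoted from the Last–Simon theorem [9], as extended to the circle by Simon.

### What is new

The contribution of this paper is the proof, which uses none of items 1–6. Its main ingredient is the holomorphic sum (8). Each term of that sum is a product of two square-summable factors, so Cauchy–Schwarz estimates it with no smallness assumption. We also prove the semicontinuity step and the upper inclusion directly.

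Apart from the recursion, we use only two textbook facts about orthogonal polynomials [11, §1.7]. Both hold for every $\mu$.

* **(F1)** $\varphi_n^*$ has no zeros in $\overline{\mathbb D}$. Hence $\varphi_n/\varphi_n^*$ is holomorphic near $\overline{\mathbb D}$, has modulus $1$ on $\mathbb T$, and has modulus at most $1$ in $\mathbb D$.
* **(F2)** (Bernstein–Szegő approximation.) The measures $|\varphi_n|^{-2}d\sigma$ are probability measures and converge weakly to $\mu$.

Several ideas have precedents. Controlling a local logarithmic integral by estimates off the spectrum is the strategy of Killip [5] and Denisov [1]. Comparing an orbit with successive fixed points in the hyperbolic metric is an idea of Froese, Hasler and Spitzer [2]. The quantity $E_m$ in Step 2 is a logarithmic Prüfer amplitude of the kind used in [7]. Step 5 is the variational argument for semicontinuity of entropy from [6], and Section 4 is a variant of the argument of [9].

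## 2. Notation

Put

$$
\gamma_m=(\alpha_{mp},\dots,\alpha_{mp+p-1}),\qquad
\delta_m=\|\gamma_{m+1}-\gamma_m\|,\qquad
\Phi_m(z)=\Phi(\gamma_m,z),
$$

$$
v_m=\begin{pmatrix}\varphi_{mp}\\ \varphi^*_{mp}\end{pmatrix},\qquad
x_m=\frac{\varphi_{mp}}{\varphi_{mp}^*}.
$$

Then $v_{m+1}=\Phi_mv_m$, and $\delta=(\delta_m)\in\ell^2$ by (1).

Let $\Gamma\subset\mathbb D^p$ be the compact set of limit points of $(\gamma_m)$. Since $\delta_m\to0$, if $m_j\to\infty$ and $\gamma_{m_j}\to\beta$, then $\gamma_{m_j+i}\to\beta$ for every fixed $i\in\mathbb Z$. Every sequence $n_j$ has a subsequence that is constant modulo $p$. So the right limits are exactly the shifts of the periodic extensions of the points of $\Gamma$. By cyclicity of the trace,

$$
L(z)=\max_{\beta\in\Gamma}|\operatorname{tr}\Phi(\beta,z)|,\qquad z\in\mathbb T. \tag{5}
$$

In particular, $L$ is continuous.

We have $\det\Phi(\beta,z)=z^p$. For $z\in\mathbb T$ and either choice of $z^{1/2}$,

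$$
z^{-p/2}\Phi(\beta,z)=\begin{pmatrix}a&b\\ \bar b&\bar a\end{pmatrix}
\quad\text{with}\quad |a|^2-|b|^2=1, \tag{6}
$$

because such matrices form a group containing each $z^{-1/2}A(\alpha,z)$.

## 3. Proof of the logarithmic bound (2)

Fix $z_0\in\mathbb T$ with $L(z_0)<2$. By compactness of $I$, it suffices to show that $\log^-w=\max(-\log w,0)$ is integrable near each such $z_0$. Constants $C$, and those implied by $O(\cdot)$, are independent of $m$, $N$ and $z$.

### Step 1. Eigenvectors

Let $\mathcal O$ be the set of $(\beta,z)\in\mathbb D^p\times\mathbb C$ for which $|\operatorname{tr}\Phi(\beta,z)|<2$ and $\Phi(\beta,z)$ has two distinct eigenvalues, with eigenvectors of the form

$$
\begin{pmatrix}\zeta\\1\end{pmatrix},\quad\begin{pmatrix}1\\ \eta\end{pmatrix},\qquad \zeta,\eta\in\mathbb D.
$$

Simple eigenvalues and their eigenlines depend holomorphically on the matrix. Hence $\mathcal O$ is open, and $\zeta,\eta$ are smooth functions on $\mathcal O$, holomorphic in $z$.

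*If $z\in\mathbb T$ and $|\operatorname{tr}\Phi(\beta,z)|<2$, then $(\beta,z)\in\mathcal O$, both eigenvalues have modulus $1$, and $\zeta=\bar\eta$.*

Indeed, the matrix (6) then has determinant $1$ and trace in $(-2,2)$, so its eigenvalues are unimodular numbers $\lambda\ne\bar\lambda$. If $(s,t)^T$ is an eigenvector for $\lambda$, then $(\bar t,\bar s)^T$ is one for $\bar\lambda$. Their independence gives $|s|\neq|t|$, and the claim follows by rescaling them.

By (5), $\Gamma\times\{z_0\}\subset\mathcal O$. Choose a compact neighbourhood $K$ of $\Gamma$ and a closed disc $B$ centred at $z_0$, of radius at most $1/2$, with $K\times B\subset\mathcal O$. Choose $M\ge1$ such that $\gamma_m\in K$ for all $m\ge M$, and put

$$
\zeta_m(z)=\zeta(\gamma_m,z),\qquad \eta_m(z)=\eta(\gamma_m,z).
$$

Smooth functions on an open set are Lipschitz on its compact subsets. So there is $r<1$ such that, for $m\ge M$ and $z\in B$,

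$$
|\zeta_m|,\,|\eta_m|\le r,\qquad
|\zeta_{m+1}-\zeta_m|+|\eta_{m+1}-\eta_m|\le C\delta_m. \tag{7}
$$

For $N>M$, define

$$
F_N=\sum_{m=M}^{N-1}
\frac{(\eta_{m+1}-\eta_m)(\zeta_m-x_{m+1})}{(1-\eta_m\zeta_m)(1-\eta_mx_{m+1})}. \tag{8}
$$

By (7) and (F1), the denominators have modulus at least $(1-r)^2$ on $B\cap\overline{\mathbb D}$, and $F_N$ is holomorphic near this set. Let $J$ be the arc $B\cap\mathbb T$.

### Step 2. The sum on the arc

We claim that

$$
\log|\varphi_{Np}|^2=2\operatorname{Re}F_N+O(1)\qquad\text{on }J. \tag{9}
$$

Fix $z\in J$. The row vector $(-\eta_m,1)$ annihilates the eigenvector $(1,\eta_m)^T$, so it is a left eigenvector of $\Phi_m$. Its eigenvalue has modulus $1$. Applying it to $v_{m+1}=\Phi_mv_m$ and using $|\varphi_n^*|=|\varphi_n|$ gives

$$
|\varphi_{(m+1)p}|\,|1-\eta_mx_{m+1}|=|\varphi_{mp}|\,|1-\eta_mx_m|. \tag{10}
$$

Define

$$
g(\eta,x)=\log\frac{|1-\eta x|^2}{1-|\eta|^2},\qquad
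E_m=\log|\varphi_{mp}|^2+g(\eta_m,x_m).
$$

Then (10) says that

$$
E_{m+1}-E_m=g(\eta_{m+1},x_{m+1})-g(\eta_m,x_{m+1}).
$$

On the convex set $|\eta|\le r$, $|x|\le1$, the real function $g$ and its derivatives up to second order are bounded. Its Wirtinger derivative is

$$
\frac{\partial g}{\partial\eta}
=\frac{\bar\eta}{1-|\eta|^2}-\frac{x}{1-\eta x}
=\frac{\bar\eta-x}{(1-\eta\bar\eta)(1-\eta x)}.
$$

Since $\bar\eta_m=\zeta_m$ on $J$, Taylor's formula and (7) give

$$
E_{m+1}-E_m
=2\operatorname{Re}\frac{(\eta_{m+1}-\eta_m)(\zeta_m-x_{m+1})}{(1-\eta_m\zeta_m)(1-\eta_mx_{m+1})}+O(\delta_m^2).
$$

Sum over $M\le m<N$. This proves (9), because $\delta\in\ell^2$, $E_M$ is bounded on $J$, and $E_N=\log|\varphi_{Np}|^2+O(1)$.

### Step 3. The sum inside the disc

We claim that

$$
|F_N(z)|\le C\,\frac{1+\operatorname{artanh}|z|}{1-|z|},\qquad z\in B\cap\mathbb D. \tag{11}
$$

Let $d$ be the hyperbolic distance on $\mathbb D$, with length element $|dx|/(1-|x|^2)$. It dominates the Euclidean distance and is comparable to it on compact subsets of $\mathbb D$. Also $d(0,x)=\operatorname{artanh}|x|$.

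Fix $z\in B\cap\mathbb D$. The Möbius map of $A(\alpha,z)$ is

$$
x\mapsto\omega_\alpha(zx),\qquad\text{where}\quad \omega_\alpha(u)=\frac{u-\bar\alpha}{1-\alpha u}.
$$

The disc automorphism $\omega_\alpha$ is an isometry for $d$. The map $x\mapsto zx$ is $|z|$-Lipschitz, since

$$
\frac{|z|\,|dx|}{1-|zx|^2}\le|z|\,\frac{|dx|}{1-|x|^2}.
$$

Hence the Möbius map of $\Phi_m$ sends $\mathbb D$ into itself and is $|z|$-Lipschitz. It fixes $\zeta_m$ and sends $x_m$ to $x_{m+1}$.

By (F1), $x_M=\omega_\alpha(zu)$ with $\alpha=\alpha_{Mp-1}$ and $|u|\le1$. So $x_M\in\mathbb D$ and $d(x_M,-\bar\alpha)\le\operatorname{artanh}|z|$. Using (7), the numbers $t_m=d(x_m,\zeta_m)$, $m\ge M$, therefore satisfy

$$
t_M\le C+\operatorname{artanh}|z|,
$$

$$
t_{m+1}\le d(x_{m+1},\zeta_m)+d(\zeta_m,\zeta_{m+1})\le|z|\,t_m+C\delta_m.
$$

Put $X=\big(\sum_{m=M}^Nt_m^2\big)^{1/2}$. The triangle inequality in $\ell^2$ gives $X\le t_M+|z|X+C\|\delta\|_2$, so

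$$
X\le C\,\frac{1+\operatorname{artanh}|z|}{1-|z|}.
$$

Finally, $|x_{m+1}-\zeta_m|\le d(x_{m+1},\zeta_m)\le t_m$. By (7), (8) and Cauchy–Schwarz,

$$
|F_N(z)|\le C\sum_{m=M}^{N-1}\delta_mt_m\le C\|\delta\|_2\,X.
$$

This proves (11).

### Step 4. From the arc to the chord

Let $z_\pm=z_0e^{\pm i\tau}$ be the endpoints of $J$, where $0<\tau<\pi/2$. Let $S\subset B\cap\mathbb D$ be the open chord from $z_-$ to $z_+$. Put

$$
\chi(z)=\frac{(z-z_+)(z-z_-)}{2z_0z}.
$$

On $J$ we have $\chi(z_0e^{i\theta})=\cos\theta-\cos\tau\in[0,1]$, and $\chi(z_0)>0$. On $S$, the intersecting chords theorem gives

$$
|z-z_+|\,|z-z_-|=1-|z|^2. \tag{12}
$$

Since $|z|\ge1/2$ on $B$, it follows that $|\chi(z)|\le2(1-|z|)$ on $S$. This cancels the denominator in (11). By Cauchy's theorem,

$$
\left|\int_J\chi F_N\,d\sigma\right|
=\left|\int_S\chi(z)F_N(z)\frac{dz}{2\pi iz}\right|
\le C\int_S\big(1+\operatorname{artanh}|z|\big)\,|dz|.
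$$

The last integral does not depend on $N$. It is finite because, by (12), the integrand has only logarithmic singularities at $z_\pm$. Taking real parts and using (9), we find a constant $C_0$ such that

$$
\int_J\chi\log|\varphi_{Np}|^2\,d\sigma\le C_0\qquad\text{for all }N>M. \tag{13}
$$

### Step 5. Passing to the limit

Let $h$ be a continuous real function on $\mathbb T$. Apply $u\le e^u$ with $u=h-\log|\varphi_{Np}|^2$, multiply by $\chi$, and integrate over $J$. By (13) and $0\le\chi\le1$,

$$
\int_J\chi h\,d\sigma\le C_0+\int_{\mathbb T}e^h|\varphi_{Np}|^{-2}\,d\sigma.
$$

Letting $N\to\infty$ and using (F2) gives

$$
\int_J\chi h\,d\sigma\le C_0+\int_{\mathbb T}e^h\,d\mu. \tag{14}
$$

Every bounded real Borel function is a $(\sigma+\mu)$-a.e. limit of uniformly bounded continuous real functions. So (14) holds for all such $h$, by dominated convergence.

For $k\in\mathbb N$, take $h=0$ on a Lebesgue null Borel set carrying $\mu_{\rm s}$, and $h=\min(k,\log^-w)$ elsewhere. Then $e^hw\le1+w$, so $\int e^h\,d\mu\le2$. Monotone convergence as $k\to\infty$ gives

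$$
\int_J\chi\log^-w\,d\sigma\le C_0+2.
$$

Since $\chi(z_0)>0$, the function $\log^-w$ is integrable near $z_0$. This proves (2). ∎

## 4. Proof of the inclusions (3) and (4)

The open set $\{L<2\}$ is a countable union of closed arcs to which (2) applies. Hence $w>0$ a.e. on it, which is the first inclusion in (3).

For the second inclusion, Cauchy–Schwarz, orthonormality and (F2) give, for all $n$ and $l$,

$$
\int\frac{|\varphi_n|}{|\varphi_l|}\sqrt w\,d\sigma
\le\Big(\int|\varphi_n|^2w\,d\sigma\Big)^{1/2}\Big(\int|\varphi_l|^{-2}d\sigma\Big)^{1/2}\le1. \tag{15}
$$

Fix $\beta\in\Gamma$ and $k\ge1$, and choose $m_j\to\infty$ with $\gamma_{m_j}\to\beta$. For $z\in\mathbb T$, write $\Phi=\Phi(\beta,z)$. Since $\gamma_{m_j+i}\to\beta$ for each fixed $i$, the transfer matrices taking $v_{m_j}$ to $v_{m_j\pm k}$ converge to $\Phi^{\pm k}$. By Cayley–Hamilton,

$$
\Phi^k+z^{pk}\Phi^{-k}=\operatorname{tr}(\Phi^k)\,\mathrm{Id}.
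$$

Apply this identity to the unit vectors $v_{m_j}/\|v_{m_j}\|$. Since $\|v_m\|=\sqrt2\,|\varphi_{mp}|$ on $\mathbb T$, we get

$$
|\operatorname{tr}(\Phi^k)|\le\liminf_{j\to\infty}
\frac{|\varphi_{(m_j+k)p}|+|\varphi_{(m_j-k)p}|}{|\varphi_{m_jp}|}.
$$

By Fatou's lemma and (15),

$$
\int|\operatorname{tr}(\Phi^k)|\sqrt w\,d\sigma\le2\qquad\text{for every }k.
$$

On the open set $U_\beta=\{z\in\mathbb T:|\operatorname{tr}\Phi(\beta,z)|>2\}$, the matrix (6) has real eigenvalues $\lambda^{\pm1}$ with $|\lambda|>1$. So $|\operatorname{tr}(\Phi^k)|\to\infty$ there, and Fatou's lemma forces $w=0$ a.e. on $U_\beta$.

By (5), $\{L>2\}=\bigcup_{\beta\in\Gamma}U_\beta$, and this open cover has a countable subcover. Thus $w=0$ a.e. on $\{L>2\}$, which completes (3).

Finally, take essential closures in (3). The essential closure of $\Sigma_{\rm ac}$ is $\operatorname{supp}(w\,d\sigma)$, and that of the open set $\{L<2\}$ is its ordinary closure. This gives (4) and completes the proof of the theorem. ∎

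## References

1. S. A. Denisov, *On a conjecture by Y. Last*, J. Approx. Theory 158 (2009), 194–213. arXiv:0908.3681.
2. R. Froese, D. Hasler and W. Spitzer, *Transfer matrices, hyperbolic geometry and absolutely continuous spectrum for some discrete Schrödinger operators on graphs*, J. Funct. Anal. 230 (2006), 184–221. See also their survey, arXiv:1004.4843.
3. L. Golinskii and P. Nevai, *Szegő difference equations, transfer matrices and orthogonal polynomials on the unit circle*, Comm. Math. Phys. 223 (2001), 223–259.
4. U. Kaluzhny and M. Shamis, *Preservation of absolutely continuous spectrum of periodic Jacobi operators under perturbations of square-summable variation*, Constr. Approx. 35 (2012), 89–105. arXiv:0912.1142.
5. R. Killip, *Perturbations of one-dimensional Schrödinger operators preserving the absolutely continuous spectrum*, Int. Math. Res. Not. 2002, no. 38, 2029–2061.
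6. R. Killip and B. Simon, *Sum rules for Jacobi matrices and their applications to spectral theory*, Ann. of Math. 158 (2003), 253–321.
7. A. Kiselev, C. Remling and B. Simon, *Effective perturbation methods for one-dimensional Schrödinger operators*, J. Differential Equations 151 (1999), 290–312.
8. Y. Last and M. Lukic, *$\ell^2$ bounded variation and absolutely continuous spectrum of Jacobi matrices*, Comm. Math. Phys. 359 (2018), 101–119. arXiv:1702.05245.
9. Y. Last and B. Simon, *Eigenfunctions, transfer matrices, and absolutely continuous spectrum of one-dimensional Schrödinger operators*, Invent. Math. 135 (1999), 329–367.
10. M. Lukic, *Square-summable variation and absolutely continuous spectrum*, J. Spectr. Theory 4 (2014), 815–840. arXiv:1303.4161.
11. B. Simon, *Orthogonal Polynomials on the Unit Circle, Part 1: Classical Theory*, AMS Colloquium Publications 54.1, 2005.
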